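# Monotonicity, Period Consistency, and the Measurement of Social Mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shorrocks (1978) asked that a mobility index rise when movement between classes increases, and that its rankings not depend on the length of the observation period. He left open whether one index can meet both demands on empirically plausible transition matrices. I show that with three or more classes none can. The impossibility requires no continuity. It holds on matrices with a maximal diagonal, and on every set of matrices that has an interior point and is closed under powers. I then identify a domain on which the demands are compatible: the class distribution is fixed, as with quantiles, and the chain and its time reversal are strictly stochastically monotone. There the two axioms force the ranking by the second eigenvalue, up to ties, which yields a characterization of the half-life index. If the class distribution may vary, or if the condition on the time reversal is dropped, the impossibility returns.

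## 1. Introduction

Transition matrices are a standard tool in the study of social mobility. They are used to describe movement between occupations (Prais 1955), to evaluate the welfare effects of intergenerational persistence (Atkinson 1983; Dardanoni 1993), and to compare income dynamics across societies (see Fields and Ok 1999). Such comparisons usually reduce each matrix to a single number.

Shorrocks (1978) proposed two requirements for this number. *Monotonicity* says that mobility rises when every move between two classes becomes more likely. *Period consistency* says that a society that is at least as mobile as another over one period remains so over $k$ periods.

To illustrate, take two classes. In society $A$ everyone changes class in every period, while in society $B$ class is redrawn each period by a fair coin. Over one period there is more movement in $A$. Over two periods there is none in $A$, so $B$ must be more mobile. The axioms conflict, but only because $A$ oscillates in a way that real societies do not.

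Shorrocks excluded such cases by requiring a *quasi-maximal diagonal*. He exhibited a monotone index on this domain, as well as period-consistent indices, but no index with both properties. In this paper I show that none exists. I also show that a different restriction reconciles the axioms and essentially determines the index.

### Preview of results

First, I show that the axioms generate cycles. Arbitrarily close to almost every transition matrix there is a circular list of matrices, each of which has more movement than its predecessor at some horizon (Proposition 1).

Theorem 1 draws the consequences. No index satisfies both axioms on matrices with a maximal diagonal, and hence none does on Shorrocks's larger domain. The same is true of every domain that has an interior point and contains the powers of its members.

Next, I fix the class distribution and assume that rank is positively transmitted both forward and backward in time. Theorem 2 shows that the half-life of the chain, with shorter meaning more mobile, then satisfies both axioms. Every index that satisfies them agrees with all of its strict comparisons. Theorem 3 shows that forward transmission alone is not enough.

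There are two applications.

**Quantile matrices.** The trace and the determinant can both rank two societies in the opposite order from every index that satisfies the axioms.

**Welfare.** When half-lives differ, the axiomatic ranking is the one on which all correlation-averse planners agree at long horizons.

### Related literature

The axioms, the quasi-maximal domain, and the half-life index are due to Shorrocks (1978). Sommers and Conlisk (1979) study eigenvalue measures of immobility. I know of no earlier proof that the axioms conflict on Shorrocks's domain, and of no derivation of the half-life from them.

Later work changes the framework. Geweke, Marshall, and Zarkin (1986) extend the axioms to continuous time, where many inconsistencies disappear. A recent paper on continuous state spaces (arXiv:2612.39330) replaces monotonicity by covariance and concordance orders. I keep the original axioms.

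Stochastically monotone matrices enter the study of mobility in Conlisk (1990) and Dardanoni (1993). Their representation by nonnegative matrices, which I use in Lemma 3, is from Keilson and Kester (1977). Chains that are monotone in both time directions appear in Bäuerle and Rolski (1998). The order underlying monotonicity is that of Peskun (1973), and it is well known to rank the eigenvalues of reversible chains with a common stationary distribution. I do not assume reversibility. Finally, the device of deducing a ranking from dominance after many repetitions is familiar from Mu, Pomatto, Strack, and Tamuz (2021).

## 2. Preliminaries

**Setting.** There are $n\ge 3$ classes. A *transition matrix* is a nonnegative $n\times n$ matrix $P$ with $P\mathbf 1=\mathbf 1$. A *domain* $\mathcal D$ is a set of transition matrices. Interiors and null sets refer to the affine space of real matrices with unit row sums. A domain is *closed under powers* if $P\in\mathcal D$ implies $P^k\in\mathcal D$ for all $k\ge1$.

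A *mobility index* is any real function $M(P;T)$ of a matrix $P\in\mathcal D$ and a period length $T\in\{1,2,\dots\}$. Write $P\succ Q$ if $P\neq Q$ and $p_{ij}\ge q_{ij}$ for all $i\ne j$.

**Definition 1 (Monotonicity).** $M$ is *monotone* if $P\succ Q$ implies $M(P;T)>M(Q;T)$, for all $P,Q\in\mathcal D$ and all $T$.

**Definition 2 (Period consistency).** $M$ is *period consistent* if, whenever $P,Q,P^k,Q^k\in\mathcal D$,
$$M(P;T)\ge M(Q;T)\implies M(P^k;kT)\ge M(Q^k;kT).$$
It is *period invariant* if $M(P;T)=M(P^k;kT)$ whenever $P,P^k\in\mathcal D$.

Shorrocks's period consistency is the case in which $M$ does not depend on $T$. Period invariance also implies period consistency, so Definition 2 covers both of his temporal axioms.

If $M$ is monotone and period consistent and all four matrices lie in $\mathcal D$, contraposition gives
$$P^k\succ Q^k\implies M(P;T)>M(Q;T).\tag{1}$$

**Diagonal restrictions.** $P$ has a *strictly maximal diagonal* if $p_{ii}>p_{ij}$ for all $j\neq i$. It has a *quasi-maximal diagonal* if there are weights $\mu_j>0$ with $\mu_ip_{ii}\ge\mu_jp_{ij}$ for all $i,j$. The first property implies the second.

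### 2.1 Positive transmission of rank

Fix a strictly positive probability row vector $\pi$, and let $\Pi=\mathbf 1\pi$. The *time reversal* of a matrix $A$ is given by $A^*_{ij}=\pi_jA_{ji}/\pi_i$. Call $A$ *strictly stochastically monotone* if $\sum_{j\ge b}A_{ij}$ is strictly increasing in $i$ for each $b=2,\dots,n$.

**Definition 3.** $\mathcal S_\pi$ is the set of strictly stochastically monotone transition matrices with $\pi P=\pi$. $\mathcal S_\pi^*$ is the set of $P\in\mathcal S_\pi$ such that $P^*\in\mathcal S_\pi$.

In words, richer parents have stochastically richer children in $\mathcal S_\pi$. In $\mathcal S^*_\pi$, richer children also have stochastically richer parents. Both domains are closed under powers. Quantile matrices correspond to uniform $\pi$, in which case $P^*$ is the transpose of $P$.

For $P\in\mathcal S_\pi$, let $\rho(P)$ be the spectral radius of $P-\Pi$. By Lemma 3 in the Appendix, it is the second eigenvalue of $P$ and lies in $(0,1)$. The *half-life* is
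$$H(P;T)=\frac{T\log 2}{\log(1/\rho(P))}.$$

## 3. Main results

The conflict between the axioms is local. It arises near every matrix of the following kind.

**Definition 4 (Nondegeneracy).** A strictly positive transition matrix with eigenvalues $\lambda_1=1,\lambda_2,\dots,\lambda_n$ is *nondegenerate* if:

1. the eigenvalues are nonzero, and $\lambda_a^k\ne\lambda_b^k$ for all $a\neq b$ and $k\geq1$;
2. for each $\lambda_a\in(0,1)$, with real right and left eigenvectors $r_a$ and $l_a$, some class $i$ satisfies $l_a(i)\neq0$ and $\min r_a<r_a(i)<\max r_a$.

**Example 1.** The matrix
$$P=\frac1{48}\begin{bmatrix}25&13&10\\15&27&6\\8&8&32\end{bmatrix}$$
has eigenvalues $1,\frac12,\frac14$. For the last two, the eigenvectors are
$$r_2=(1,3,-4)^\top,\quad l_2=\tfrac1{12}(1,1,-2),\quad r_3=(1,-1,0)^\top,\quad l_3=\tfrac1{12}(7,-5,-2).$$
Hence $P$ is nondegenerate. With $x=2^{-k}$ and $y=4^{-k}$,
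$$P^k=\frac1{12}\begin{bmatrix}4+x+7y&4+x-5y&4-2x-2y\\4+3x-7y&4+3x+5y&4-6x+2y\\4-4x&4-4x&4+8x\end{bmatrix}.$$
Every power of $P$ therefore has a strictly maximal diagonal. △

**Proposition 1.** *Almost every transition matrix is nondegenerate. If $P$ is nondegenerate, there are integers $k_1,\dots,k_m\ge1$ such that every neighborhood of $P$ contains transition matrices $P_0,\dots,P_m$ with $P_m=P_0$ and*
$$P_s^{k_s}\succ P_{s-1}^{k_s}\qquad\text{for }s=1,\dots,m.$$

*Proof.* See the Appendix. ∎

By (1), an index would have to rise at every step of this cycle.

**Theorem 1.** *No index is both monotone and period consistent on $\mathcal D$ in either of the following cases:*

1. *$\mathcal D$ contains all transition matrices with a strictly maximal diagonal. In particular, $\mathcal D$ may be the quasi-maximal domain.*
2. *$\mathcal D$ has an interior point and is closed under powers.*

*Proof.* See the Appendix. ∎

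Part 2 covers the stochastically monotone matrices, the totally positive matrices, and the matrices generated by continuous-time chains. Three classes are needed. With two, $p_{12}+p_{21}=1-\det P$ satisfies both axioms on the quasi-maximal domain.

To see the intuition, note that a fast-decaying component of $P$ is almost invisible in $P^k$. A tiny increase in $k$-period movement can change it substantially. If some class occupies an intermediate position in the associated eigenvector, the change can go in either direction. The index must then ignore the fastest component. The same argument applies to the next component, and eventually to all of them.

**Very persistent classes.** Closure under powers cannot be omitted from part 2, as the following observation shows.

**Proposition 2.** *On the transition matrices with $p_{ii}>1/2$ for all $i$, the index $1-\det P$ is monotone and period consistent.*

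*Proof.* See the Appendix. ∎

However, every irreducible chain leaves this domain once the period is long enough.

**A characterization of the half-life.** The domain $\mathcal S^*_\pi$ is closed under powers. It escapes Theorem 1 because fixing $\pi$ makes its interior empty.

**Theorem 2.** *Let $\mathcal D=\mathcal S^*_\pi$.*

1. *The index $-H$ is monotone and period invariant.*
2. *Every monotone and period-consistent index satisfies*
$$\rho(P)<\rho(Q)\implies M(P;T)>M(Q;T).\tag{2}$$
3. *An index that is continuous in $P$ is monotone and period consistent if and only if, for each $T$, it is a strictly decreasing function of $\rho(P)$. It is monotone and period invariant if and only if it is a strictly decreasing function of $H(P;T)$.*

*Proof.* See the Appendix. ∎

Neither axiom mentions convergence to a steady state, yet together they require mobility to be measured by the asymptotic speed of convergence. Continuity serves only to settle ties.

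If $\pi$ may range over an open set, the union of the domains $\mathcal S_\pi^*$ has an interior point, and Theorem 1 applies. The condition on the time reversal cannot be dropped either.

**Theorem 3.** *For every $\pi$, no index is both monotone and period consistent on $\mathcal S_\pi$.*

*Proof.* See the Appendix. ∎

The axioms still force (2) on $\mathcal S_\pi$. On this larger domain, however, more movement can slow convergence.

**Example 2.** Let $\pi$ be uniform and
$$Q=\frac1{60}\begin{bmatrix}29&14&17\\20&20&20\\11&26&23\end{bmatrix},\qquad P=\frac1{60}\begin{bmatrix}29&14&17\\20&19&21\\11&27&22\end{bmatrix}.$$
Both matrices lie in $\mathcal S_\pi$, and $P\succ Q$. Yet $\rho(P)=(5+\sqrt{52})/60>12/60=\rho(Q)$. △

## 4. Applications

### 4.1 Ranking quantile matrices

Consider the tercile matrices
$$P=\begin{bmatrix}.65&.20&.15\\.20&.60&.20\\.15&.20&.65\end{bmatrix},\qquad Q=\begin{bmatrix}.65&.30&.05\\.30&.40&.30\\.05&.30&.65\end{bmatrix}.$$
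Both lie in $\mathcal S^*_\pi$. Their eigenvalues are $(1,0.5,0.4)$ and $(1,0.6,0.1)$.

Since $Q$ has the smaller trace and the smaller determinant, the usual indices based on these quantities call $Q$ more mobile. The trace reverses itself after three periods, since $\operatorname{tr}P^3=1.189<1.217=\operatorname{tr}Q^3$.

The determinant keeps its verdict at every horizon. Nevertheless, Theorem 2 shows that this verdict cannot be part of any monotone and period-consistent ranking of $\mathcal S^*_\pi$. Every such ranking calls $P$ more mobile.

### 4.2 Welfare across distant generations

Following Atkinson (1983), let a planner evaluate the joint distribution of an ancestor's and a descendant's class by
$$W_U(P)=\sum_{i,j}\pi_ip_{ij}U(i,j).$$
The planner is *correlation averse* if $U$ is submodular (Epstein and Tanny 1980; Tchen 1980).

**Corollary 1.** *Let $M$ be monotone and period consistent on $\mathcal S_\pi^*$, and let $P,Q\in\mathcal S^*_\pi$ satisfy $\rho(P)\ne\rho(Q)$. Then $M(P;T)>M(Q;T)$ if and only if there is $k_0$ such that $W_U(P^k)\ge W_U(Q^k)$ for every $k\ge k_0$ and every submodular $U$.*

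*Proof.* See the Appendix. ∎

The axioms therefore select the society that better protects distant descendants from the position of their ancestors.

## 5. Concluding remarks and discussion

Monotonicity and period consistency cannot be reconciled by restricting attention to matrices with a maximal diagonal. They can be reconciled by fixing the class distribution and requiring positive transmission in both directions, and they then single out the half-life.

**Ordinal rankings.** Theorems 1 and 3, and part 2 of Theorem 2, use only comparisons between values of $M$. They apply equally to complete and transitive rankings that have no numerical representation.

**Remaining questions.** Proposition 1 rests on a separation argument and gives no bound on the horizons $k_s$. Also, the cycles in Theorem 1 allow the stationary distribution to vary. I have not determined whether the axioms are compatible on matrices that have both a maximal diagonal and a prescribed stationary distribution.

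## Appendix: Notation and Proofs

### A.1 Notation

Let $e_i$ be the $i$th unit column vector, and let $N_{ij}=e_i(e_j-e_i)^\top$ for $i\neq j$. Define
$$\mathcal T=\{X:X\mathbf 1=0\},\qquad \mathcal T_\pi=\{X\in\mathcal T:\pi X=0\}.$$
Every $X\in\mathcal T$ equals $\sum_{i\ne j}X_{ij}N_{ij}$. Let $C\subset\mathcal T$ be the cone of matrices with nonnegative off-diagonal entries, and $C^\circ$ its interior in $\mathcal T$.

The space $\mathcal T_\pi$ is an algebra with unit $J=I-\Pi$. All off-diagonal entries of $J$ are negative. For $X\in\mathcal T_\pi$ we have $(\Pi+X)^k=\Pi+X^k$.

Let $K$ be the set of strictly stochastically monotone elements of $\mathcal T_\pi$. Equivalently, $X\in K$ if it maps every nonconstant nondecreasing vector to a strictly increasing one. Let $K^*=\{X\in K:X^*\in K\}$.

Both $K$ and $K^*$ are open convex cones in $\mathcal T_\pi$. They are closed under products and under adding nonnegative multiples of $J$. A transition matrix $P$ lies in $\mathcal S_\pi$ exactly when $P-\Pi\in K$, and in $\mathcal S_\pi^*$ exactly when $P-\Pi\in K^*$.

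### A.2 Proofs

**Proof of Proposition 1.** The proof uses two lemmas.

**Lemma 1.** *Almost every transition matrix is nondegenerate.*

*Proof.* Consider the following countably many polynomials on the affine space of matrices with unit row sums:

- $\det P$, and the discriminant of the characteristic polynomial of $P^k$ for each $k$;
- $\det[e_i,Pe_i,\dots,P^{n-1}e_i]$ for each $i$;
- the Gram determinant of the vectors $(e_i-e_j)^\top P^t$, $0\le t\le n-2$, for each $i\ne j$.

None vanishes identically. To see this, choose an invertible real matrix $R$ with first column $\mathbf 1$, such that each other column has distinct entries and $R^{-1}$ has no zero entry. Such an $R$ exists because its determinant and cofactors are nonzero polynomials in the free entries. Let $\Lambda$ be diagonal with distinct positive entries, the first equal to $1$. At $R\Lambda R^{-1}$ the polynomials in the first group are clearly nonzero. The others are nonzero by the Vandermonde formula.

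Hence almost every transition matrix $P$ is strictly positive and is a zero of none of these polynomials. For such $P$, the first group gives condition 1 of Definition 4.

If $l_a(i)=0$, then $l_a$ annihilates every $P^te_i$, which the second group rules out. If $a\ge2$ and $r_a(i)=r_a(j)$, then the $n-1$ vectors $(e_i-e_j)^\top P^t$ annihilate both $\mathbf 1$ and $r_a$. They are then linearly dependent, which the third group rules out. Thus $l_a$ has no zero entry and $r_a$ has distinct entries. Since $n\geq3$, condition 2 follows. ∎

The derivative at $P$ of the $k$th power map is the linear map
$$\Phi_k:\mathcal T\to\mathcal T,\qquad \Phi_k(X)=\sum_{t=0}^{k-1}P^tXP^{k-1-t}.$$

**Lemma 2.** *Let $P$ be nondegenerate. Then each $\Phi_k$ is invertible, and no nonzero linear functional on $\mathcal T$ is nonnegative on $\Phi_k^{-1}(C)$ for every $k$.*

*Proof.* Let $\pi$ be the stationary distribution of $P$. Normalize the eigenvectors so that $r_1=\mathbf 1$, $l_1=\pi$, and $l_ar_b=\delta_{ab}$, taking them real for real eigenvalues. The matrices $r_al_b$ with $a\ge1$ and $b\ge2$ form a basis of the complexification of $\mathcal T$. They satisfy $\Phi_k(r_al_b)=w_k(a,b)\,r_al_b$, where
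$$w_k(a,a)=k\lambda_a^{k-1},\qquad w_k(a,b)=\frac{\lambda_a^k-\lambda_b^k}{\lambda_a-\lambda_b}\quad(a\ne b).$$
These numbers are nonzero, so $\Phi_k$ is invertible.

Suppose that $\ell\neq0$ is a linear functional such that $\ell_k=\ell\circ\Phi_k^{-1}$ is nonnegative on $C$ for all $k$. Extend $\ell$ complex-linearly and put $c_{ab}=\ell(r_al_b)$.

*Step 1: a uniform bound.* Since $\Pi-I=\sum_{i\ne j}\pi_jN_{ij}$ and $\ell_k(N_{ij})\ge0$,
$$|\ell_k(X)|\le\frac{\max_{i\neq j}|X_{ij}|}{\min_j\pi_j}\,\ell_k(\Pi-I)$$
for every $X$ in the complexification. Moreover, $\Pi-I=-\sum_{a\ge2}r_al_a$. Hence there is a constant $B$ such that, for all $a$, $b$, and $k$,
$$\frac{|c_{ab}|}{|w_k(a,b)|}\le B\,t_k,\qquad t_k:=\ell_k(\Pi-I)=-\sum_{d\ge2}\frac{c_{dd}}{k\lambda_d^{k-1}}.\tag{3}$$

*Step 2: the fastest component is diagonal.* Let $\theta$ be the minimum of $\max(|\lambda_a|,|\lambda_b|)$ over the pairs with $c_{ab}\ne0$. Then $t_k=O(k^{-1}\theta^{-k})$.

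If $a\ne b$ and $\max(|\lambda_a|,|\lambda_b|)=\theta$, then $w_k(a,b)=O(\theta^k)$. By (3), $|c_{ab}|=O(1/k)$, so $c_{ab}=0$. The minimum is therefore attained only at diagonal pairs.

Put $G_k=k\theta^{k-1}\ell_k$. By (3), the functionals $G_k$ are uniformly bounded. Applying (3) to a minimizing pair $(a,a)$ gives
$$G_k(\Pi-I)\ge |c_{aa}|/B>0\quad\text{for all }k.\tag{4}$$

*Step 3: averaging over horizons.* Consider a pair with $\sigma:=\max(|\lambda_a|,|\lambda_b|)>\theta$. If $a=b$ or $|\lambda_a|\ne|\lambda_b|$, then $|w_k(a,b)|$ is eventually at least a positive constant times $\sigma^k$. Hence $G_k(r_al_b)\to0$.

Otherwise, $\omega=\lambda_a/\lambda_b$ has modulus one and is not a root of unity, so its powers are equidistributed on the unit circle. For each $\eta>0$, $G_k(r_al_b)\to0$ along the set $\{k:|\omega^k-1|\ge\eta\}$. The density of this set tends to one as $\eta\to0$. Since $G_k$ is bounded, the Cesàro means of $G_k(r_al_b)$ tend to zero in this case too.

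If $|\lambda_a|=\theta$, then $G_k(r_al_a)=c_{aa}(\theta/\lambda_a)^{k-1}$. Its Cesàro means tend to zero unless $\lambda_a=\theta$.

Thus the Cesàro means of $G_k$ converge to a functional $G$, which is nonnegative on $C$ and is nonzero by (4). Because the eigenvalues are distinct, there is exactly one $a\geq2$ with $\lambda_a=\theta$, and $G(X)=c_{aa}\,l_aXr_a$ with $c_{aa}\ne0$. Also $\lambda_a\in(0,1)$. In particular,
$$c_{aa}\,l_a(i)\,\big(r_a(j)-r_a(i)\big)=G(N_{ij})\ge0\quad\text{for all }i\ne j.$$
For the class $i$ given by condition 2 of Definition 4, the left side takes both signs as $j$ varies. This is a contradiction. ∎

To finish the proof of Proposition 1, let $\Gamma$ be the set of nonempty finite sums of elements of $\bigcup_k\Phi_k^{-1}(C^\circ)$. It is open and convex. If $0\notin\Gamma$, the separation theorem gives a nonzero functional that is nonnegative on the closure of $\Gamma$, contrary to Lemma 2.

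Hence $X_1+\dots+X_m=0$ for some $X_s$ and $k_s$ with $\Phi_{k_s}(X_s)\in C^\circ$. Put $P_s=P+\varepsilon(X_1+\dots+X_s)$, so that $P_m=P_0=P$. For small $\varepsilon>0$ these are transition matrices, and
$$P_s^{k_s}-P_{s-1}^{k_s}=\varepsilon\,\Phi_{k_s}(X_s)+O(\varepsilon^2)\in C^\circ.\qquad∎$$

**Proof of Theorem 1.** By (1), it suffices to find a cycle as in Proposition 1 such that all the matrices $P_s$, $P_s^{k_s}$, and $P_{s-1}^{k_s}$ belong to $\mathcal D$.

For part 1 with $n=3$, take the cycle near the matrix of Example 1. Every power of that matrix has a strictly maximal diagonal. This is an open condition and only finitely many powers are involved, so a sufficiently close cycle works. For $n>3$, replace each $P_s$ by the block-diagonal matrix with blocks $P_s$ and $I_{n-3}$.

For part 2, Lemma 1 gives a nondegenerate interior point of $\mathcal D$. A sufficiently close cycle lies in $\mathcal D$, and so do its powers. ∎

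**Proof of Proposition 2.** The domain is convex and contains $I$. Its members are strictly diagonally dominant, hence invertible, so their determinants are positive. Period consistency follows from $\det P^k=(\det P)^k$.

For monotonicity, fix $P$ and $i$, and let $x=P^{-1}e_i$. For $j\ne i$, the equation $(Px)_j=0$ gives
$$|x_j|\le\frac{1-p_{jj}}{p_{jj}}\,\|x\|_\infty<\|x\|_\infty.$$
Hence $|x_i|=\|x\|_\infty$. Since $(Px)_i=1$ and $p_{ii}>1/2$, we have $x_i>0$. The derivative of $\log\det$ at $P$ in the direction $N_{ij}$ is therefore $x_j-x_i<0$. Integrating along the segment between two ordered matrices proves the claim. ∎

**Proof of Theorem 2.** I first record the consequences of Perron's theorem.

**Lemma 3.** *Let $P\in\mathcal S_\pi$ and $\rho=\rho(P)$. Then $0<\rho<1$ and $\rho^{-k}(P-\Pi)^k\to E=rl$, where*
$$Pr=\rho r,\qquad lP=\rho l,\qquad \pi r=0,\qquad l\mathbf 1=0,\qquad lr=1.$$
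*The vector $r$ is strictly increasing and $\sum_{j\ge b}l_j>0$ for $b\ge2$, so $E\in K$. If $P\in\mathcal S^*_\pi$, then $E\in K^*$ and $g_i=l_i/\pi_i$ is strictly increasing in $i$.*

*Proof.* Let $h_b$ be the indicator vector of $\{b,\dots,n\}$. The matrix $X=P-\Pi$ annihilates $\mathbf 1$ and preserves the space $\{f:\pi f=0\}$. In the basis $Jh_2,\dots,Jh_n$ of that space, the coordinates of a vector are its successive increments. Thus $X\in K$ is represented by a strictly positive matrix. Perron's theorem gives $\rho>0$, the limit $E$, and the stated properties of $r$ and $l$.

Since $P$ is stochastic, $\rho\le1$. If $\rho=1$, the last row of $Pr=r$ forces $p_{nn}=1$. Stationarity then gives $p_{1n}=p_{2n}=0$, contrary to strict stochastic monotonicity.

If $P\in\mathcal S_\pi^*$, apply the same argument to $P^*$, which has the same spectrum. It gives $E^*\in K$. Hence $E^*r=(\sum_i\pi_ir_i^2)\,g$ is strictly increasing. ∎

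The main step is the next lemma, which covers both domains.

**Lemma 4.** *If $M$ is monotone and period consistent on $\mathcal S_\pi$ or on $\mathcal S_\pi^*$, then (2) holds on that domain.*

*Proof.* Let $\mathcal K$ be the corresponding cone, $K$ or $K^*$. Suppose that $\rho(P)<\rho:=\rho(Q)$, and let $E\in\mathcal K$ be the limit associated with $Q$ in Lemma 3. High powers of $P$ and $Q$ need not be comparable under $\succ$, so I connect them through two intermediate matrices.

Choose $\delta\in(0,1/2)$ with $Y:=E-\delta J\in\mathcal K$, and put
$$Y_k=\rho^{-k}(Q-\Pi)^k-\delta J.$$
Then $Y_k\to Y$. Since $E^2=E$, we have $Y^2=\delta^2(J-E)+(1-\delta)^2E$.

For an integer $m\geq1$, let $\alpha=\delta^{2/m}$, $\beta=(1-\delta)^{2/m}$, and
$$Z=\alpha(J-E)+\beta E=\alpha J+(\beta-\alpha)E.$$
Then $Z\in\mathcal K$ and $Z^m=Y^2$. Since $Z\to J$ as $m\to\infty$, we can fix $m$ so that all off-diagonal entries of $Z$ are negative.

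The derivative at $Z$ of the $m$th power map on $\mathcal T_\pi$ has eigenvalues $\sum_{t=0}^{m-1}x^ty^{m-1-t}>0$, where $x,y\in\{\alpha,\beta\}$. By the inverse function theorem, for large $k$ there are $Z_k\in\mathcal T_\pi$ with $Z_k^m=Y_k^2$ and $Z_k\to Z$.

Choose $\eta>0$ small enough that $V=J+\eta E\in\mathcal K$ has an $m$th power with negative off-diagonal entries. Then choose $s>0$ small enough that $sV-Z$ has positive off-diagonal entries.

Now let $k$ be a large multiple of $m$. Because $\rho<1$ and $\mathcal K$ is open and closed under products, every matrix compared below belongs to the domain. There are three comparisons.

First, $\Pi+\rho^kY_k=Q^k-\delta\rho^kJ\succ Q^k$. Apply monotonicity at period length $kT$, and then period consistency with exponent $2$:
$$M(\Pi+\rho^{2k}Y_k^2;\,2kT)\ge M(Q^{2k};\,2kT).$$

Second, $\Pi+\rho^{2k/m}sV\succ\Pi+\rho^{2k/m}Z_k$. Apply monotonicity at period length $2kT/m$, and then period consistency with exponent $m$:
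$$M(\Pi+\rho^{2k}s^mV^m;\,2kT)\ge M(\Pi+\rho^{2k}Y_k^2;\,2kT).$$

Third, $P^{2k}-\Pi=o(\rho^{2k})$, while $V^m$ has negative off-diagonal entries. Hence $P^{2k}\succ\Pi+\rho^{2k}s^mV^m$, and
$$M(P^{2k};\,2kT)>M(\Pi+\rho^{2k}s^mV^m;\,2kT).$$

Together these give $M(P^{2k};2kT)>M(Q^{2k};2kT)$. Period consistency then rules out $M(Q;T)\ge M(P;T)$. ∎

Lemma 4 proves part 2 of Theorem 2.

For part 1, period invariance follows from $\rho(P^k)=\rho(P)^k$. For monotonicity, let $P\succ Q$ in $\mathcal S_\pi^*$. Using Lemma 3, take the right eigenvector $r$ of $P$ and the left eigenvector $l$ of $Q$, with $g_i=l_i/\pi_i$. Then $lr>0$ and
$$\big(\rho(P)-\rho(Q)\big)\,lr=l(P-Q)r=g^\top Fr,\qquad F_{ij}:=\pi_i(p_{ij}-q_{ij}).$$
The matrix $F$ has zero row and column sums and nonnegative off-diagonal entries. Therefore, for $a,b\ge2$,
$$h_a^\top Fh_b=\begin{cases}-\sum_{i\ge a,\ j<b}F_{ij}\le0&\text{if }a\ge b,\\[2pt] -\sum_{i<a,\ j\ge b}F_{ij}\le0&\text{if }a\le b.\end{cases}$$
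These numbers do not all vanish, because $F\ne0$ and $\mathbf 1,h_2,\dots,h_n$ is a basis. Both $g$ and $r$ are strictly increasing, so each is a constant plus a combination of the $h_b$ with strictly positive coefficients. Hence $g^\top Fr<0$, and $\rho(P)<\rho(Q)$.

For part 3, sufficiency follows from part 1. Conversely, let $M$ be continuous, monotone, and period consistent, and suppose that $\rho(P)=\rho(Q)$. For $t\in(0,1)$, the matrix $P_t=\Pi+t(P-\Pi)$ lies in $\mathcal S_\pi^*$ and has $\rho(P_t)=t\rho(P)$. By (2), $M(P_t;T)>M(Q;T)$.

Letting $t\to1$ gives $M(P;T)\geq M(Q;T)$, and by symmetry equality holds. Thus $M(P;T)=f_T(\rho(P))$, where $f_T$ is strictly decreasing by (2). Mixing a member of $\mathcal S^*_\pi$ with $I$ or with $\Pi$ shows that $\rho$ takes every value in $(0,1)$.

If $M$ is also period invariant, then $f_T(x^T)=f_1(x)$. Hence
$$M(P;T)=f_1\big(\rho(P)^{1/T}\big)=f_1\big(2^{-1/H(P;T)}\big),$$
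which is strictly decreasing in $H$. ∎

**Proof of Theorem 3.** By Lemma 4, it suffices to find $P\succ Q$ in $\mathcal S_\pi$ with $\rho(P)>\rho(Q)$.

Take a strictly increasing $r$ with $\pi r=0$. Let $l$ be the positive multiple of $(-e_1+(1-\eta)e_{n-1}+\eta e_n)^\top$ that satisfies $lr=1$. Choose $\eta\in(0,1)$ small enough that $g_{n-1}>g_n$, where $g_i=l_i/\pi_i$.

The upper tail sums of $l$ are positive, so $rl\in K$. For small $t>0$, the matrix $Q=\Pi+t\,rl$ is strictly positive and lies in $\mathcal S_\pi$. The number $t=\rho(Q)$ is a simple eigenvalue of $Q-\Pi$, whose other eigenvalues are zero. Put
$$S=\frac{N_{n-1,n}}{\pi_{n-1}}+\frac{N_{n,n-1}}{\pi_n}\in\mathcal T_\pi.$$
Adding $\varepsilon S$ reverses an elementary correlation-increasing transformation (Epstein and Tanny 1980), written for conditional probabilities as in Stanca (2023).

For small $\varepsilon>0$, the matrix $P=Q+\varepsilon S$ lies in $\mathcal S_\pi$ and satisfies $P\succ Q$. The perturbation formula for a simple eigenvalue gives
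$$\rho(P)=t+\varepsilon\,lSr+O(\varepsilon^2)=t+\varepsilon(g_{n-1}-g_n)(r_n-r_{n-1})+O(\varepsilon^2)>\rho(Q).\qquad∎$$

**Proof of Corollary 1.** For $a,b\ge2$, define
$$D_{ab}(P)=\sum_{i\ge a,\ j\ge b}\pi_i(p_{ij}-\pi_j).$$
By Lemma 3,
$$\rho(P)^{-k}D_{ab}(P^k)\to\Big(\sum_{i\ge a}\pi_ir_i\Big)\Big(\sum_{j\ge b}l_j\Big)>0,$$
and likewise for $Q$. Let
$$u_{ab}=U(a,b)-U(a-1,b)-U(a,b-1)+U(a-1,b-1).$$
Submodularity means that $u_{ab}\le0$. Since the marginals agree, summation by parts gives
$$W_U(P^k)-W_U(Q^k)=\sum_{a,b\ge2}u_{ab}\big(D_{ab}(P^k)-D_{ab}(Q^k)\big).$$

If $\rho(P)<\rho(Q)$, every difference in parentheses is negative beyond some $k_0$ that does not depend on $U$. The sum is then nonnegative. If $\rho(P)>\rho(Q)$, the sum is eventually negative for $U(i,j)=-ij$. The result now follows from (2). ∎
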